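\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\round}{round}

\title{The Spectral Norm of a Kernel Matrix in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study relative error approximation of the top eigenvalue of the kernel matrix of $n$ points in $\R^d$. For the Gaussian kernel, the fastest known algorithm, due to Shah, Silwal and Xu, takes about $dn^{1.173}/\eps^{3.173}$ time, where $0.173$ is the exponent of kernel density estimation. We remove this exponent altogether: a $1-\eps$ approximation can be computed in time $dn^{1+o(1)}/\eps^2$, and the exponent of $n$ is optimal. The same holds for the Exponential and Rational Quadratic kernels, and for the Laplacian kernel the time is $\wt O(dn/\eps^2)$. For the Gaussian kernel we also find a vector attaining the approximation in time $dn^{8/7+o(1)}/\eps^2$. Finally, we estimate the sum of all entries in time $dn^{1/2+o(1)}/\eps^2$, matching the known sampling lower bound. We do not obtain the vector in almost-linear time, and we prove that no algorithm using hashing as a black box can.
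\end{abstract}

\section{Introduction}
Points $x_1,\dots,x_n\in\R^d$ and a kernel $k$ define the kernel matrix $K_{ij}=k(x_i,x_j)$. Its top eigenvalue $\lambda_1(K)$ is a basic quantity in kernel methods, but merely writing $K$ down takes quadratic time. We would like to approximate $\lambda_1(K)$ in roughly the time needed to read the points, with no assumption on how they are arranged. Our running example is the Gaussian kernel $e^{-\|x-y\|_2^2}$; other kernels appear in Section~\ref{sec:ext}.

The known subquadratic algorithms \cite{BIMW21,SSX25} run the power method and approximate each coordinate of each product by \emph{kernel density estimation} (KDE). The relevant queries cost about $n^{p_g}$ each, where $p_g=0.173+o(1)$ \cite{CKNS20}, so the total is at least $n^{1+p_g}$. It is shown in \cite{SSX25} that a faster product with the same coordinate-wise accuracy would give faster batched KDE.

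We get around this obstacle by never forming an accurate product. Our iterates are random and can be very far from those of the power method, but they grow at the same rate, and the growth rate is all we need. The only tool is a locality sensitive hash whose collision probabilities are close to the entries of $K$.

\section{Results and Comparison to Prior Best}
Table~\ref{tab:main} lists our bounds next to those of \cite{SSX25}, which to our knowledge are the best previously published. All of our algorithms are randomized and succeed with probability at least $1-1/n$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
\textbf{Problem} & \textbf{Our Bound} & \textbf{Prior Work} & \textbf{Lower Bound}\\\hline
Top eigenvalue (Theorem~\ref{thm:value}) & $n^{1+o(1)}/\eps^2$ & $n^{1.173}/\eps^{3.173}$ & $\Omega(n)$\\
Witnessing vector (Theorem~\ref{thm:vector}) & $n^{8/7+o(1)}/\eps^2$ & $n^{1.173}/\eps^{3.173}$ & $\Omega(n)$\\
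Kernel sum (Theorem~\ref{thm:sum}) & $n^{1/2+o(1)}/\eps^2$ & $n^{0.587}/\eps^{4}$ & $\Omega(\sqrt n/\eps^2)$ samples
\end{tabular}
\caption{Running times for the Gaussian kernel. Upper bounds carry an additional factor $d$. In the prior bounds we omit logarithms and $o(1)$ terms in the exponents.}\label{tab:main}
\end{table}

\subsection{Approximating the Top Eigenvalue}
Sampling a small submatrix gives $\lambda_1(K)$ up to additive error $\eps n$ \cite{SW25}, which says nothing when $\lambda_1(K)\ll\eps n$. Relative error in subquadratic time was first achieved in \cite{BIMW21}, in time about $dn^{1.173}/\eps^{7.692}$. The analysis of \cite{SSX25} lowered the power of $1/\eps$ to $3.173$ and left the power of $n$ unchanged. Our main result lowers both.

\begin{theorem}[Special case of Theorem~\ref{thm:genvalue}]\label{thm:value}
For the Gaussian kernel and any $\eps\in(0,1)$, a number $\hat\lambda$ with $(1-\eps)\lambda_1(K)\le\hat\lambda\le\lambda_1(K)$ can be computed in time $\wt O(dn^{1+o(1)}/\eps^2)$.
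\end{theorem}

The $n^{o(1)}$ factor is $\exp(O(\log^{5/6}n))$ throughout. The exponent $1$ cannot be improved. Take $n$ points far from one another, and with probability $1/2$ overwrite a random one of $x_2,\dots,x_n$ by $x_1$. Then $\lambda_1(K)$ is either close to $1$ or at least $2$, and telling which requires reading $\Omega(n)$ points.

\subsection{Finding a Witnessing Vector}
The algorithms of \cite{BIMW21,SSX25} also return a vector, whereas that of Theorem~\ref{thm:value} does not. For this task too we improve both exponents; note that $8/7<1.143$.

\begin{theorem}\label{thm:vector}
For the Gaussian kernel and any $\eps\in(0,1)$, a non-negative unit vector $y$ with $y^\top Ky\ge(1-\eps)\lambda_1(K)$ can be computed in time $\wt O(dn^{8/7+o(1)}/\eps^2)$.
\end{theorem}

This falls short of almost-linear time, and Proposition~\ref{prop:lower} gives a reason. In a model with access only to matrix entries and hash values, $\wt O(n)$ queries suffice for the eigenvalue at constant accuracy, but $\Omega(n^{3/2})$ are necessary for the vector. Theorem~\ref{thm:vector} escapes this bound by using Euclidean geometry.

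\subsection{Kernel Sum}
Let $s(K)=\one^\top K\one$. An algorithm for $s(K)$ with time $\wt O(dn^{(1+p_g)/2}/\eps^4)$ is given in \cite{SSX25}. That paper also proves that an algorithm which selects a set of points to read must select $\Omega(\sqrt n/\eps^2)$ of them, in the range where this is at most $n$. Our running time meets their sample bound up to a factor $dn^{o(1)}$.

\begin{theorem}[Special case of Theorem~\ref{thm:gensum}]\label{thm:sum}
For the Gaussian kernel and any $\eps\in(0,1)$, a $1\pm\eps$ approximation of $s(K)$ can be computed in time $\wt O(dn^{1/2+o(1)}/\eps^2)$.
\end{theorem}

\section{Preliminaries}
We write $y(i)$ for a coordinate of $y$, $\|\cdot\|$ for the Euclidean and spectral norms, and $\one_U$ for the indicator of $U$. The notation $\wt O$ hides powers of $\log(n/\eps)$, and $\lesssim$ hides a factor $\exp(O(\log^{5/6}n))$. We work in the real RAM, with unit cost for elementary functions, the normal distribution function, and draws from standard distributions. We assume that $n$ exceeds a large constant.

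The matrix $K$ is always symmetric, with entries in $[0,1]$ and unit diagonal, and $\lambda=\lambda_1(K)=\|K\|\ge1$. A \emph{level} is a power of two $h\in[1,n^2]$, and $J=O(\log n)$ is the number of levels. Let $K_h$ keep the entries of $K$ that lie in $(\frac1{2h},\frac1h]$, and put
\[K^\circ=\sum_hK_h,\qquad\lambda_\circ=\|K^\circ\|.\]
The discarded entries are below $n^{-2}$, so $\lambda\ge\lambda_\circ\ge\max(1,\lambda-1/n)$. Let $u$ be a non-negative unit eigenvector of $K^\circ$ for $\lambda_\circ$, which exists by the Perron--Frobenius theorem.

We may assume $\eps\ge100/n$. Otherwise we can afford to form $K$, sum its entries, and run $\wt O(1/\eps)$ exact power iterations from $\one$. Expected running times are made worst-case in the usual way: a trial with constant success probability is stopped after a large multiple of its expected time, and trials are combined by majorities or medians.

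\paragraph{Organization of the Rest of the Paper.}
Section~\ref{sec:overview} explains the ideas, Section~\ref{sec:open} lists open questions, and Section~\ref{sec:ext} states the general theorems. The hash functions are built in Section~\ref{sec:hash}. Sections~\ref{sec:value}, \ref{sec:vector} and~\ref{sec:sum} treat the eigenvalue, the vector and the sum.

\section{Technical Overview of Upper Bounds}\label{sec:overview}
\subsection{Intuition for Theorem~\ref{thm:value}}
An entry of size $1/h$ shows up as a collision in one out of about $h$ hash tables. In almost-linear time we can therefore find all entries of $K_h$ between about $n/h$ rows and about $n/h$ columns. Recovering entries level by level after subsampling is the approach of \cite{CKNS20}, where only the data side is subsampled. We thin out both sides.

On one side we use length-squared sampling \cite{FKV04}. This needs the column lengths, and computing all of them is again a batch of KDE queries. Instead, a column learns its sampling rate from the number of tables it takes to meet a randomly sampled neighbor. Meetings could be bunched into a few rare tables, but then the neighbors would collide with each other often, and $\lambda$ limits how often that happens. A column that waits long has a small chance of being kept, so most columns can stop waiting almost at once.

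On the other side we round the iterate at random to a sparse vector, as in fast randomized iteration \cite{LW17}. Convergence results for sparsified power methods typically depend on a spectral gap and on the initial overlap; see \cite{HMWW26}. We need neither, because we only test whether the iterates of $K/\theta$ blow up for a guess $\theta$. The rounding unit at level $h$ is proportional to $h$, which exactly offsets the size $1/h$ of the entries. A small amount of fresh mass is injected at every step, and this lets us bound the variance of the final mass by the square of its mean.

\subsection{Intuition for Theorem~\ref{thm:vector}}
Now all $n$ rows must be processed. There are far more rows than sampled columns, so we use an asymmetric hash that stores each column in many buckets \cite{ALRW17,Chr17}. Such hashes have already been used to trade space for query time in KDE \cite{TST25}. The added ingredient is that a row need not recover every sampled neighbor. It needs only enough tables to decorrelate its neighbors, and the bound $\|K\|=\lambda$ keeps most pairs of neighbors apart. This cuts the exponent of the number of tables by a third. Our estimates are also unbiased, so each power iteration can tolerate noise of relative size about $\sqrt\eps$, compared with $\eps$ for the adversarial noise in \cite{SSX25}.

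\subsection{Intuition for Theorem~\ref{thm:sum}}
We hash with collision probability about $\sqrt{K_{ij}}$, as in the estimators of \cite{CS17}, and put a fresh subsample in each table, as in \cite{BIW19}. The difference is that we sum over colliding pairs within the subsample and make no density queries. The variance is then controlled by $s(K)$ itself.

\section{Open Questions}\label{sec:open}
\begin{question}
Can a witnessing vector for the Gaussian kernel be found in time $dn^{1+o(1)}$ for constant $\eps$?
\end{question}
Proposition~\ref{prop:lower} does not apply to algorithms that see the coordinates of the points, and we have no reason to think that $8/7$ is optimal.
\begin{question}
Can the factor $1/\eps^2$ in Theorem~\ref{thm:value} be reduced while keeping the dependence on $n$ almost linear?
\end{question}

\section{Extension of Our Upper Bound Results to Other Kernel Functions}\label{sec:ext}
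Our algorithms for the eigenvalue and the sum use only the following property. Some slack in it is unavoidable, since the Gaussian kernel is not exactly the collision probability of any hash \cite{GW26}.

\begin{definition}[Hashable matrix]\label{def:hash}
Let $1\le B\le n$. The matrix $K$ is \emph{$B$-hashable} if there is a random partition of $[n]$, called a \emph{table}, whose collision probabilities $P_{ij}$ satisfy
\[P_{ij}\le K_{ij}\ \text{ for all }i,j,\qquad P_{ij}\ge K_{ij}/B\ \text{ whenever }K_{ij}\ge n^{-3}.\]
We require that $K_{ij}$ and $P_{ij}$ be computable in time $\wt O(d)$. We also require that the restriction of a table to any $N$ given indices can be sampled in expected time $\wt O(dBN)$, up to total variation error $n^{-20}$.
\end{definition}

Our algorithms run for at most $n^{10}$ steps apart from the factor $d$, so we ignore events of probability $n^{-20}$ in the analysis.

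\begin{lemma}\label{lem:kernels}
Kernel matrices of the Laplacian kernel $e^{-\|x-y\|_1}$ are $1$-hashable. Kernel matrices of $e^{-\varphi(\|x-y\|_2^2)}$ are $B$-hashable with $B\lesssim1$, for any concave increasing bijection $\varphi$ of $[0,\infty)$ that is differentiable on $(0,\infty)$, provided that $\varphi,\varphi'$ and $\varphi^{-1}$ take constant time to evaluate.
\end{lemma}

The choices $\varphi(t)=t$, $\sqrt t$ and $b\ln(1+t)$ with $b>0$ give the Gaussian, Exponential and Rational Quadratic kernels. The classes in the lemma are closed under taking square roots, after rescaling the points in the Laplacian case. So the next two theorems apply to all four kernels.

\begin{theorem}\label{thm:genvalue}
If $K$ is $B$-hashable, a number in $[(1-\eps)\lambda,\lambda]$ can be computed in time $\wt O(dB^4n/\eps^2)$.
\end{theorem}

\begin{theorem}\label{thm:gensum}
If the entry-wise square root of $K$ is $B$-hashable, a $1\pm\eps$ approximation of $s(K)$ can be computed in time $\wt O(dB^3\sqrt n/\eps^2)$.
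\end{theorem}

For comparison, the eigenvalue bounds of \cite{SSX25}, which also produce a vector, are about $dn^{1.5}/\eps^{3.5}$ for the Laplacian, $dn^{1.1}/\eps^{4.2}$ for the Exponential, and $dn/\eps^4$ for the Rational Quadratic kernel. In the last case we gain only in the dependence on $\eps$.

\section{Hashing Schemes for Kernel Matrices}\label{sec:hash}
This section proves Lemma~\ref{lem:kernels}, in an asymmetric form that Section~\ref{sec:vector} will also use. The construction combines the hash of \cite{DIIM04} with correlated sampling \cite{KT02} applied to Gaussian densities. It is a variant of the ball carving of \cite{AI08} and the filters of \cite{ALRW17,Chr17}. We give the details because we need exact collision probabilities and a bound for triples. Write $\rho_{ij}=\|x_i-x_j\|^2$.

\begin{proposition}\label{prop:filter}
Let $\alpha\in[1/4,1]$, $\beta\in[1,2]$ and $0<r\le4\ln n$. There is a random relation $i\to j$ on $[n]$ such that $Q_{ij}=\Pr[i\to j]$ is computable in time $\wt O(d)$ and the following hold.
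\begin{enumerate}
\item[(a)] $Q_{ij}\le\exp(-\alpha^2r-\alpha\beta(\rho_{ij}-r))$ for all $i,j$.
\item[(b)] $Q_{ij}\gtrsim e^{-\alpha^2r}$ if $\rho_{ij}\le r$.
\item[(c)] $\Pr[i\to j\text{ and }i\to j']=O(\exp(-\frac89\alpha^2r-\frac49\alpha^2\rho_{jj'}))$ if $\rho_{ij},\rho_{ij'}\in[r-1,r]$.
\item[(d)] Given $U,V\subseteq[n]$, the list of related pairs in $U\times V$ can be sampled, up to total variation error $n^{-20}$, in expected time $\lesssim d|U|+de^{(\beta^2-\alpha^2)r}|V|+\sum_{i\in U,j\in V}Q_{ij}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Cells.} Let $W=\ln^{2/3}n$. Draw $\lceil25\log_2n\rceil$ independent functions $x\mapsto\lfloor(\inr ax+b)/W\rfloor$, with $a$ standard Gaussian and $b$ uniform in $[0,W]$. Two points lie in the same \emph{cell} if all the functions agree on them. For points at distance $\delta$, one function agrees with probability $\E(1-\delta|G_1|/W)_+$, where $G_1\sim N(0,1)$. This is at least $1-\delta/W$, and it is at most $1/2$ when $\delta\ge W$. Hence a pair with $\rho_{ij}\le4\ln n$ shares a cell with probability $\gtrsim1$. Moreover, except with probability $n^{-23}$, any two data points in a common cell are within distance $W$.

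\textbf{Picks.} Put $L=\lceil\ln^{2/3}n\rceil$, $\sigma=\alpha+\beta$ and $\kappa=\exp((\beta^2-\alpha^2)r/L)\ge1$. Let $f_i$ be the density of $N(\sigma\sqrt{2/L}\,x_i,\Id)$. For each cell and each of $L$ rounds, take an independent unit intensity Poisson process of triples $(g,z,t)\in\R^d\times\R_+\times\R_+$. The \emph{pick} of $i$ is the triple of least $t$ among those with $z\le f_i(g)$. An index $j$ \emph{covers} a triple if $z\le\kappa f_j(g)$. Declare $i\to j$ if $i$ and $j$ share a cell and $j$ covers the pick of $i$ in every round.

At the pick of $i$, the point $g$ has density $f_i$, the ratio $z/f_i(g)$ is independently uniform on $[0,1]$, and $t$ is exponential with mean $1$. With $b_j=\sigma\sqrt{2/L}\,(x_j-x_i)$, we have
\[\Lambda_j:=f_j(g)/f_i(g)=\exp(\inr G{b_j}-\|b_j\|^2/2)\]
for a standard Gaussian vector $G$. In one round, $j$ covers the pick with probability $\E\min(1,\kappa\Lambda_j)$, and $j,j'$ both cover it with probability $\E\min(1,\kappa\Lambda_j,\kappa\Lambda_{j'})$. The first expectation and the cell probability have closed forms in terms of the normal distribution function, so $Q_{ij}$ is computable.

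\textbf{Proof of (a).} Let $\eta=\alpha/\sigma\le1/2$. Since $\min(1,a)\le a^\eta$,
\[Q_{ij}\le\big(\E(\kappa\Lambda_j)^\eta\big)^L=\exp\big(\eta(\beta^2-\alpha^2)r-\eta(1-\eta)\sigma^2\rho_{ij}\big)=\exp\big(\alpha(\beta-\alpha)r-\alpha\beta\rho_{ij}\big).\]

\textbf{Proof of (b).} If $b_j=0$, then $j$ always covers the pick. Otherwise it does so with probability at least
\[\Pr[\kappa\Lambda_j\ge1]=\Pr\big[G_1\ge\|b_j\|/2-(\ln\kappa)/\|b_j\|\big].\]
The threshold increases with $\rho_{ij}$ and equals $\alpha\sqrt{2r/L}$ at $\rho_{ij}=r$. By the Gaussian tail bound the probability is $\Omega(e^{-\alpha^2r/L}/\log n)$. Multiply over the $L$ rounds and by the cell probability.

\textbf{Proof of (c).} Let $\vartheta=2\eta/3$. Since $\min(1,a,a')\le(aa')^\vartheta$, the probability is at most
\[\big(\E(\kappa^2\Lambda_j\Lambda_{j'})^\vartheta\big)^L=\exp\Big(2\vartheta(\beta^2-\alpha^2)r+\vartheta^2\sigma^2(2\rho_{ij}+2\rho_{ij'}-\rho_{jj'})-\vartheta\sigma^2(\rho_{ij}+\rho_{ij'})\Big).\]
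Substituting $\vartheta\sigma=2\alpha/3$ and $\rho_{ij},\rho_{ij'}=r+O(1)$ gives (c).

\textbf{Proof of (d).} In each cell meeting $U\cup V$, fix an index $o\in U\cup V$. Generate only the triples with $t\le t_0=25\ln n$ and $z\le Mf_o(g)$; there are $Mt_0$ of them per round in expectation. At the pick of any $i$ in the cell, $\ln(f_i/f_o)$ has law $N(v/2,v)$ with $v\le2\sigma^2W^2/L=O(\log^{2/3}n)$. So with a suitable $M=\exp(O(\log^{5/6}n))$, all picks are among the generated triples except with probability $n^{-21}$.

An index $j$ covers at most $\kappa t_0$ generated triples per round in expectation. The rounds are independent, so it covers at most $(\kappa t_0)^L\lesssim e^{(\beta^2-\alpha^2)r}$ sequences of $L$ triples in expectation. Store each $j\in V$ in a dictionary under all these sequences, and look up the sequence of picks of each $i\in U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernels}]
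For the Laplacian kernel, the random binning of \cite{RR07} is a random grid, evaluated in time $O(d)$ per point, with collision probability exactly $e^{-\|x-y\|_1}$.

For the Gaussian kernel take $\alpha=\beta=1$ above, so that $\kappa=1$ and the construction does not depend on $r$. Let $i$ and $j$ collide if they share a cell and have the same pick in every round. If $c=\int\min(f_i,f_j)=\E\min(1,\Lambda_j)$, their picks in one round agree with probability $c/(2-c)\in[c/2,c]$. Thus $2^{-L}Q_{ij}\le P_{ij}\le Q_{ij}$. Part (a) gives $P_{ij}\le K_{ij}$, and part (b) gives $P_{ij}\gtrsim K_{ij}$ when $\rho_{ij}\le4\ln n$. The picks are computed as in (d).

For general $\varphi$ and $a=1,\dots,\lceil3\ln n\rceil$, put $t_a=\varphi^{-1}(a)$, $s_a=\varphi'(t_a)$ and $\mu_a=e^{s_at_a-a}$. Concavity gives $s_at_a\le a$ and $\mu_ae^{-s_at}\le e^{-\varphi(t)}$ for all $t\ge0$. Choose $a$ uniformly. With probability $\mu_a$ use a Gaussian table for the points $\sqrt{s_a}\,x_i$, and otherwise use the partition into singletons. Then $P_{ij}\le K_{ij}$. If $K_{ij}\ge n^{-3}$, consider $a=\max(1,\lceil\varphi(\rho_{ij})\rceil)$. Since $\rho_{ij}\le t_a$, we have $s_a\rho_{ij}\le4\ln n$, and so $P_{ij}\gtrsim\mu_ae^{-s_a\rho_{ij}}\ge e^{-a}\ge K_{ij}/e$.
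\end{proof}

\section{Almost-Linear Time Top Eigenvalue}\label{sec:value}
We now prove Theorem~\ref{thm:genvalue}. Throughout the section $K$ is $B$-hashable and $\theta\ge1$ is a guess for $\lambda$. We start with three lemmas.

\begin{lemma}[Listing]\label{lem:list}
Given a level $h$ and $U,V\subseteq[n]$, all nonzero entries of $K_h$ in $U\times V$ can be found, with probability $1-n^{-20}$, in expected time $\wt O\big(dB^2h(|U|+|V|+\one_U^\top K\one)\big)$.
\end{lemma}
\begin{proof}
Hash $U\cup V$ into $O(Bh\log n)$ independent tables and inspect every colliding pair in $U\times V$. Each wanted pair collides in one table with probability at least $1/(2Bh)$. The expected number of colliding pairs per table is at most $\one_U^\top K\one$.
\end{proof}

\begin{lemma}[Column sampling]\label{lem:cols}
Given $\theta$ and a level $h$, we can sample a non-negative diagonal matrix $S$ with the following properties.
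\begin{enumerate}
\item[(i)] $\E S=\Id$, the diagonal entries are uncorrelated, and $S=\Id$ if $h=1$.
\item[(ii)] If $\theta\le\lambda$, then $\|K_he_j\|^2\,\E S_{jj}^2\le3B^2\lambda$ for every $j$.
\item[(iii)] If $\theta\ge\lambda$, then $S$ has $\wt O(n/h)$ nonzero entries in expectation, and the expected sampling time is $\wt O(dBn)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{trial} consists of a table and an independent set $U$ containing each index with probability $p=1/(\theta h)$. It \emph{hits} $j$ if $j$ collides with some member of $U\cap N_j$, where $N_j=\{i:(K_h)_{ij}>0\}$. Let $\pi_j$ be the probability of this event. Consider independent trials numbered $1,\dots,h-1$. Let $\tau_j$ be the first that hits $j$, and let $\tau_j=h$ if none does. With independent uniform $\xi_j\in[0,1]$, define
\[S_{jj}=\tau_j\cdot1[\xi_j\le1/\tau_j].\]
Given the trials, these entries are independent with mean $1$. This proves (i).

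For (ii), let $\Delta=\sum_i(K_h)_{ij}$, which we may assume is positive. Note that $|N_j|\le2h\Delta$ and $\|K_he_j\|^2\le\Delta/h$. Let $Y$ count the members of $U\cap N_j$ that collide with $j$ in one trial, so that $p\Delta/B\le\E Y\le p\Delta$. Two indices that collide with $j$ also collide with each other. Therefore
\[\E Y^2\le p\Delta+p^2\,\one_{N_j}^\top K\one_{N_j}\le p\Delta+2p^2\lambda h\Delta\le3p\Delta\lambda/\theta.\]
It follows that
\[\pi_j\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{\Delta}{3B^2\lambda h}.\]
Since $\E S_{jj}^2=\E\tau_j\le1/\pi_j$, we obtain (ii).

For (iii), we have $\sum_j\pi_j\le p\,\one^\top K\one\le p\lambda n\le n/h$. Also
\[\Pr[S_{jj}\ne0]=\E[1/\tau_j]\le1/h+\pi_j(1+\ln h),\]
which gives the sparsity bound. The value $S_{jj}$ is determined by $\xi_j$ and the trials numbered at most $1/\xi_j$. So in trial $t$ we hash only $U$ and the indices $j$ with $\xi_j\le1/t$, and we stop once there are no such $j$. The set $U$ is generated by geometric skips in time $O(1+|U|)$. In expectation, trial $t$ hashes at most $n/h+n/t$ indices and inspects at most $(p/t)\one^\top K\one\le n/t$ colliding pairs. The sum over $t<h$ is $\wt O(n)$.
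\end{proof}

\begin{lemma}[Unbiased products]\label{lem:prod}
Let $A_1,\dots,A_k$, with $k\le\ell$, be independent random non-negative matrices with mean $K^\circ$. Suppose that
\begin{equation}\label{eq:noise}
\E\|(A_t-K^\circ)v\|^2\le\frac{\lambda_\circ^2}{100\ell}\|v\|^2\qquad\text{for all }v\ge0.
\end{equation}
Then $u^\top A_1\cdots A_ku\ge\lambda_\circ^k/2$ with probability at least $0.95$.
\end{lemma}
\begin{proof}
The mean is $\lambda_\circ^k$. For $v\ge0$ we have $\E\|A_tv\|^2\le(1+\frac1{100\ell})\lambda_\circ^2\|v\|^2$, so the second moment is at most $e^{0.01}\lambda_\circ^{2k}$. Apply Chebyshev's inequality.
\end{proof}

For $y\ge0$ and $w>0$, define the random vector $\hat y=\round_w(y)$ independently in each coordinate. A coordinate with $y(i)\ge w$ is unchanged. Any other becomes $w$ with probability $y(i)/w$, and $0$ otherwise. Then
\begin{equation}\label{eq:round}
\E\hat y=y,\qquad\Var\hat y(i)\le w\,y(i),\qquad\Pr[\hat y(i)\ne0]\le y(i)/w.
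\end{equation}

\begin{algorithm}[h]
\caption{Testing a guess $\theta$ for the top eigenvalue}\label{alg:test}
\begin{algorithmic}[1]
\State $\ell\gets\lceil12\ln(n)/\eps\rceil+1$, \ $R\gets\lceil600B^2J\ell\rceil$, \ $y_0\gets0$
\For{$t=1$ to $\ell$}
\For{each level $h$}
\State $S_{t,h}\gets$ average of $R$ independent samples from Lemma~\ref{lem:cols}
\State $\hat y_{t,h}\gets\round_{\theta h/R}(y_{t-1})$
\State List the entries of $K_h$ between the supports of $\hat y_{t,h}$ and $S_{t,h}$ by Lemma~\ref{lem:list}
\EndFor
\State $y_t\gets\sum_hS_{t,h}\big(\frac1\ell\one+\frac1\theta K_h\hat y_{t,h}\big)$
\EndFor
\State \textbf{Return} \textsc{High} if $\|y_\ell\|_1>20Jn$, and \textsc{Low} otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:low}
If $\lambda\le\theta$, Algorithm~\ref{alg:test} has expected time $\wt O(dB^4n/\eps^2)$ and returns \textsc{Low} with probability at least $0.95$.
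\end{lemma}
\begin{proof}
We have $\E y_t=\frac J\ell\one+\frac1\theta K^\circ\E y_{t-1}$, so $\|\E y_t\|\le J\sqrt n$ for all $t\le\ell$. Hence
\[\E\|y_t\|_1\le Jn\qquad\text{and}\qquad\inr{\E y_t}{K\one}\le J\lambda n.\]
Markov's inequality gives the claim about the output.

Let $U$ and $V$ be the supports of $\hat y_{t,h}$ and $S_{t,h}$. By \eqref{eq:round} and the two bounds above, $\E|U|$ and $\E\,\one_U^\top K\one$ are both at most $RJn/h$. By Lemma~\ref{lem:cols}(iii), $\E|V|=\wt O(Rn/h)$. Each of the $J\ell$ passes through the inner loop thus takes expected time $\wt O(dB^2Rn)$, including the sampling of $S_{t,h}$.
\end{proof}

\begin{lemma}\label{lem:high}
If $\lambda\ge(1+\eps)\theta$, Algorithm~\ref{alg:test} returns \textsc{High} with probability at least $0.9$.
\end{lemma}
\begin{proof}
The matrices $S_{t,h}$ are independent of one another and do not depend on the iterates, so we may draw them all first. Define
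\[A_t=\sum_hK_hS_{t,h},\qquad v_\ell=u,\qquad v_{t-1}=\tfrac1\theta A_tv_t,\]
and put
\[X_t=\sum_h\|S_{t,h}v_t\|_1,\qquad\Sigma=\frac1\ell\sum_{t=1}^\ell X_t.\]

\textbf{Step 1: $\Sigma$ is large.} By Lemma~\ref{lem:cols}(i) and (ii), $\E A_t=K^\circ$ and
\[\E\|(A_t-K^\circ)v\|^2=\sum_{h,j}\Var\big((S_{t,h})_{jj}\big)\,\|K_he_j\|^2\,v(j)^2\le\frac{3B^2J\lambda}R\|v\|^2.\]
Since $\lambda\le2\lambda_\circ^2$, this implies \eqref{eq:noise}. Because $S_{1,1}=\Id$, we have $X_1\ge\|v_1\|_1\ge\inr u{v_1}$. Lemma~\ref{lem:prod}, applied to $A_2,\dots,A_\ell$, shows that with probability at least $0.95$,
\[\Sigma\ge\frac1{2\ell}\Big(\frac{\lambda_\circ}\theta\Big)^{\ell-1}\ge\frac{(1+\eps/2)^{\ell-1}}{2\ell}\ge\frac{n^4}{2\ell}.\]

\textbf{Step 2: rounding preserves $\Sigma$.} Condition on all the $S_{t,h}$. The update rule gives
\[\inr{v_t}{y_t}=\inr{v_{t-1}}{y_{t-1}}+\frac{X_t}\ell+E_t,\qquad E_t=\frac1\theta\sum_h\inr{K_hS_{t,h}v_t}{\hat y_{t,h}-y_{t-1}}.\]
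The $E_t$ are martingale differences. Hence $\E\inr{v_t}{y_t}\le\Sigma$ for all $t$, with equality at $t=\ell$.

The entries of $K_h$ are at most $1/h$, so every coordinate of $K_hS_{t,h}v_t$ is at most $X_t/h$. Together with \eqref{eq:round}, this gives
\[\E[E_t^2\mid y_{t-1}]\le\frac1{\theta^2}\sum_h\frac{\theta h}R\cdot\frac{X_t}h\,\inr{y_{t-1}}{K_hS_{t,h}v_t}=\frac{X_t}R\inr{y_{t-1}}{v_{t-1}}.\]
Summing over $t$,
\[\Var\inr u{y_\ell}\le\frac\Sigma R\sum_tX_t=\frac\ell R\,\Sigma^2\le\frac{\Sigma^2}{100}.\]
By Chebyshev's inequality, $\|y_\ell\|_1\ge\inr u{y_\ell}\ge\Sigma/2$ with probability at least $0.96$.

When both steps succeed, $\|y_\ell\|_1\ge n^4/(4\ell)>20Jn$, because $\ell=O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genvalue}]
Stop Algorithm~\ref{alg:test} and answer \textsc{High} if it exceeds $20$ times the time bound of Lemma~\ref{lem:low}. The resulting test is correct with probability at least $0.8$, both when $\lambda\le\theta$ and when $\lambda\ge(1+\eps)\theta$. Take the majority of $O(\log n)$ runs. Then, with high probability, \textsc{High} implies $\lambda>\theta$ and \textsc{Low} implies $\lambda<(1+\eps)\theta$.

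Since $1\le\lambda\le n$, binary search over the powers of $1+\eps$ finds $\theta$ with $\theta\le\lambda\le(1+\eps)^2\theta$ after $\wt O(1)$ tests. Rescale $\eps$.
\end{proof}

\section{Faster Top Eigenvector for the Gaussian Kernel}\label{sec:vector}
This section proves Theorem~\ref{thm:vector}, so $K$ is a Gaussian kernel matrix. Using Theorem~\ref{thm:value}, we first compute a number $\bar\lambda\in[\lambda,2\lambda]$. The main step is to build a sparse unbiased estimate of $K^\circ$.

\begin{lemma}\label{lem:sparse}
Let $w\in[1,\infty)^n$ satisfy $\|w\|\le3\sqrt n$. In expected time $\lesssim dn^{8/7}$ we can list the nonzero entries of a random non-negative matrix $\wt K$ such that $\E\wt K=K^\circ$ and, for all $y\ge0$ and all $i$,
\begin{equation}\label{eq:rowvar}
\Var\big((\wt Ky)(i)\big)\lesssim(Ky)(i)^2+\lambda\sum_j\Big(\frac{K_{ij}}{w(j)}+K_{ij}^2\Big)y(j)^2.
\end{equation}
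\end{lemma}
\begin{proof}
For a level $h$ and a power of two $D\ge1$, let
\[r=\ln(2h),\qquad V=\{j:D\le\min(w(j),e^r)<2D\}.\]
We treat the columns $V$ of $K_h$ independently for each of the $O(\log^2n)$ pairs $(h,D)$ with $V\ne\emptyset$, and add the results. For such a pair, $D\le\min(e^r,3\sqrt n)$ and $|V|\le9n/D^2$.

\textbf{The estimator.} Define $\chi\in(0,21]$ by $De^r=n^{\chi/7}$, and set
\[\alpha^2=\min\Big(1,\frac3{2\chi}\Big),\qquad\beta^2=\min\Big(\frac1{\alpha^2},1+\frac1\chi\Big),\qquad\gamma=\frac49\alpha^2,\]
\[T=\big\lceil e^{2\alpha^2r/3}D^\gamma\big\rceil,\qquad q=\frac{De^{(\alpha^2-1)r}}{\bar\lambda T}.\]
Then $\alpha\in[1/4,1]$, $\beta\in[1,2]$ and $\zeta:=\alpha\beta\le1$. Also $q\le D^{1-\gamma}e^{(\alpha^2/3-1)r}\le e^{-\alpha^2r/9}\le1$.

Repeat the following $T$ times independently. Keep each $j\in V$ with probability $q$, and draw the relation of Proposition~\ref{prop:filter}. For each kept $j$ and each $i$ with $i\to j$, add $(K_h)_{ij}/(TqQ_{ij})$ to $\wt K_{ij}$. This is unbiased.

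\textbf{Variance.} Fix $i$, and let $a(j)=(K_h)_{ij}y(j)$ for $j\in V$ and $a(j)=0$ otherwise. On the support of $a$ we have $\rho_{ij}\in[r-1,r]$. The variance due to the pair $(h,D)$ is at most
\[\sum_j\frac{a(j)^2}{TqQ_{ij}}+\sum_{j\ne j'}a(j)a(j')\,\frac{\Pr[i\to j\text{ and }i\to j']}{TQ_{ij}Q_{ij'}},\]
where the sums run over that support. By Proposition~\ref{prop:filter}(b), the first sum is $\lesssim\lambda e^r\|a\|^2/D$. By (b) and (c), the fraction in the second sum is
\[\lesssim\frac{e^{10\alpha^2r/9}K_{jj'}^\gamma}{e^{2\alpha^2r/3}D^\gamma}=\Big(\frac{e^rK_{jj'}}D\Big)^\gamma\le1+\frac{e^rK_{jj'}}D.\]
Since $a^\top Ka\le\lambda\|a\|^2$, the variance is $\lesssim(Ky)(i)^2+\lambda e^r\|a\|^2/D$. On the support of $a$ we have $e^ra(j)^2\le2K_{ij}y(j)^2$ and $1/D\le2(1/w(j)+K_{ij})$. Summing over $(h,D)$ proves \eqref{eq:rowvar}.

\textbf{Running time.} By Proposition~\ref{prop:filter}(d), it suffices to show that each of
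\[Tn,\qquad Tq|V|e^{(\beta^2-\alpha^2)r},\qquad Tq\sum_{i\in[n],j\in V}Q_{ij}\]
is $O(n^{8/7})$. The first is at most $2n(De^r)^{2\alpha^2/3}\le2n^{8/7}$. The second is at most $9n(De^r)^{\beta^2-1}\le9n^{8/7}$. For the third, H\"older's inequality gives
\[\sum_{i\in[n],j\in V}K_{ij}^\zeta\le(n|V|)^{1-\zeta}\big(\lambda\sqrt{n|V|}\big)^\zeta\le9\lambda(n/D)^{2-\zeta}.\]
By Proposition~\ref{prop:filter}(a), $Q_{ij}\le e^{(\zeta-\alpha^2)r}K_{ij}^\zeta$. So the third quantity is at most
\[9n^{2-\zeta}(De^r)^{\zeta-1}=9n^{1+(1-\zeta)(7-\chi)/7}.\]

It remains to check that $(1-\zeta)(7-\chi)\le1$. This is clear if $\zeta=1$ or $\chi\ge6$. Otherwise $\zeta^2=3(\chi+1)/(2\chi^2)$, and we need $\zeta\ge(6-\chi)/(7-\chi)$. With $z=\chi-4\in(-4,2)$,
\[3(\chi+1)(7-\chi)^2-2\chi^2(6-\chi)^2=7+z+z^2(21-5z-2z^2).\]
The right side is positive, since $21-5z-2z^2$ is concave and is positive at $z=-4$ and $z=2$.
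\end{proof}

\begin{lemma}\label{lem:l2}
In time $\lesssim dn^{8/7}$ we can find, with probability $1-n^{-2}$, weights $w$ for which the matrix of Lemma~\ref{lem:sparse} satisfies $\E\|(\wt K-K^\circ)y\|^2\lesssim\lambda^2\|y\|^2$ for all $y\ge0$.
\end{lemma}
\begin{proof}
Let $Z=K\one$. For $w=y=\one$, the bound \eqref{eq:rowvar} is $\lesssim(Z(i)+\lambda)^2$. A median of means of $\lesssim1$ samples therefore gives $\hat Z\ge0$ with $|\hat Z(i)-Z(i)|\le(Z(i)+\lambda)/2$ for all $i$. Put $w=\one+\hat Z/\bar\lambda$. Then, coordinate-wise,
\[Z/(4\lambda)\le w\le\tfrac32(\one+Z/\lambda).\]
Since $\|Z\|\le\lambda\sqrt n$, we get $\|w\|\le3\sqrt n$.

Now sum \eqref{eq:rowvar} over $i$ for these weights. We have $\sum_iK_{ij}/w(j)\le4\lambda$. As $K$ is positive semidefinite, $K^2\preceq\lambda K$, and so $\sum_iK_{ij}^2\le\lambda$. Finally, $\|Ky\|\le\lambda\|y\|$.
\end{proof}

\begin{algorithm}[h]
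\caption{One candidate for the top eigenvector}\label{alg:vec}
\begin{algorithmic}[1]
\State $\ell\gets\lceil100\ln(80n)/\eps\rceil$, \ $y_0\gets\one$
\For{$t=1$ to $\ell$}
\State $A_t\gets$ average of $\lesssim\ell$ fresh samples from Lemma~\ref{lem:l2}, enough for \eqref{eq:noise} to hold
\State $y_t\gets A_ty_{t-1}$
\EndFor
\State \textbf{Return} $y_t/\|y_t\|$ for a uniformly random $t\in\{0,\dots,\ell-1\}$ (fail if $y_t=0$)
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Algorithm~\ref{alg:vec} uses $\lesssim\ell^2$ samples, so its expected time is $\lesssim dn^{8/7}/\eps^2$. Since $y_0\ge u$ and the $A_t$ are non-negative, Lemma~\ref{lem:prod} shows that $\|y_\ell\|\ge\lambda_\circ^\ell/2$ with probability at least $0.95$.

Let $g_t=\|Ky_t\|^2/(\lambda^2\|y_t\|^2)\in[0,1]$, with $g_t=0$ if $y_t=0$, and let $\nu=1/(100\ell)$. By \eqref{eq:noise},
\[\E\big[\|y_{t+1}\|^2\mid y_0,\dots,y_t\big]\le\lambda^2(g_t+\nu)\|y_t\|^2.\]
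Hence $\|y_t\|^2/\prod_{s<t}\lambda^2(g_s+\nu)$ is a supermartingale starting at $n$. With probability at least $0.95$ its value at $t=\ell$ is at most $20n$.

When both events hold, $\prod_{t<\ell}(g_t+\nu)\ge(1-1/n)^{2\ell}/(80n)$. The AM--GM inequality then gives
\[\frac1\ell\sum_{t<\ell}g_t\ge1-\frac2n-\frac{\ln(80n)}\ell-\nu\ge1-\frac\eps{25}.\]
So with overall probability at least $0.8$, the chosen $t$ has $g_t\ge1-\eps/2$. Since $K^2\preceq\lambda K$, the output $y$ then satisfies $y^\top Ky\ge\lambda g_t\ge(1-\eps/2)\lambda$.

Generate $O(\log n)$ candidates. For a candidate $y$, the number $y^\top\wt Ky$ has variance $\lesssim\lambda^2$, and its mean is within $1/n$ of $y^\top Ky$. Thus $\lesssim1/\eps^2$ further samples estimate $y^\top Ky$ to within $\eps\lambda/4$. Return the candidate with the largest estimate.
\end{proof}

\subsection{Limits of Black-Box Hashing for the Eigenvector}
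Consider algorithms that do not see the points. A \emph{query} returns either an entry $K_{ij}$, or the bucket label of one index in one of an unlimited supply of independent tables with collision probabilities exactly $K$. The algorithm of Theorem~\ref{thm:genvalue} works in this model and makes $\wt O(n/\eps^2)$ queries.

\begin{proposition}\label{prop:lower}
Let $n$ be a perfect square. In this model, an algorithm that returns a unit vector $y$ with $y^\top Ky\ge0.999\lambda_1(K)$ with probability $0.99$ must make $\Omega(n^{3/2})$ queries.
\end{proposition}
\begin{proof}
Let $n=m^2$. Give each index an independent type $c_i$, equal to $0$ with probability $1/2$ and otherwise uniform in $[m]$. With probability $1/n$, a table has a single bucket. Otherwise it chooses $c\in[m]$ uniformly, puts the indices of type $c$ in one bucket, and leaves the others alone. The collision matrix $K$ is positive semidefinite, and for $i\ne j$,
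\[K_{ij}=\frac1n+\frac{1-1/n}m\cdot1[c_i=c_j\ne0].\]
By the Chernoff bound, every nonzero type has $(1/2+o(1))m$ members with probability $1-o(1)$. The largest such count $n_*$ also satisfies $\E(n_*/m-1)_+=o(1)$. Testing vectors that take one value on type $0$ and another elsewhere shows that, with probability $1-o(1)$,
\[\lambda_1(K)\ge1+\lambda_1\begin{pmatrix}1&1/2\\1/2&1/2\end{pmatrix}-o(1)>2.3.\]
A correct algorithm therefore has $\E\,y^\top Ky>2.27$.

Suppose it makes $N=o(n^{3/2})$ queries, and choose $\delta=o(1)$ with $N=o(\delta n^{3/2})$. Tell the algorithm the random choices of all tables. A query then asks whether $c_i=c$ for a given $c\neq0$, or whether $c_i=c_j\ne0$. Also reveal the type of an index as soon as it has taken part in a query answered yes, or in $\delta m$ queries. Let $F$ be the set of revealed indices.

Given the transcript and all other types, the type of an index outside $F$ follows its prior, conditioned on avoiding at most $\delta m$ nonzero values. So it is nonzero with probability at most $1/2$, and it equals any given nonzero value with probability at most $1/((2-\delta)m)$. In particular, a query involving such an index is answered yes with probability at most $1/m$. Hence at the end $\E|F|\le2N/m+2N/(\delta m)=o(n)$.

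Condition on the final transcript, and let $i\ne j$. Then $\E K_{ij}\le(5/4+o(1))/n$ if neither index is in $F$, and $\E K_{ij}\le2/n$ if exactly one is. The submatrix of $K-\Id$ on $F$ has norm at most $|F|/n+n_*/m$. Splitting $y$ into its parts on and off $F$, and then averaging over transcripts, gives
\[\E\,y^\top Ky\le1+\frac54+o(1)+\E\Big[4\sqrt{|F|/n}+|F|/n+(n_*/m-1)_+\Big]=2.25+o(1).\]
This is a contradiction.
\end{proof}

\section{Improved Kernel Matrix Sum}\label{sec:sum}
We finish with the proof of Theorem~\ref{thm:gensum}. Write $s=s(K)\in[n,n^2]$. In this section the tables are those of the entry-wise square root of $K$. Thus $P_{ij}\le\sqrt{K_{ij}}$ always, and $P_{ij}\ge\sqrt{K_{ij}}/B$ on the support of $K^\circ$.

\begin{lemma}\label{lem:sum}
Given $\sigma\in[1,n^2]$, we can sample a number with mean $s(K^\circ)$ and variance $\wt O(B^2(s+\sigma)^2)$ in expected time $\wt O\big(dB(n/\sqrt\sigma+n\sqrt s/\sigma)\big)$.
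\end{lemma}
\begin{proof}
The diagonal contributes $n$. We estimate the off-diagonal sum of each $K_h$ independently. Put $T=\lceil\sqrt h\,\rceil$ and $q=1/(T\sqrt\sigma)$. Let $m_{ij}=(K_h)_{ij}/P_{ij}\le B/\sqrt h$ on the support of $K_h$, and $m_{ij}=0$ elsewhere. Keep each index with probability $q$, hash the kept indices into one table, and let
\[Y=q^{-2}\sum_{\substack{i\ne j\text{ kept}\\\text{and colliding}}}m_{ij}.\]
This is unbiased, and our estimate is the average of $T$ independent copies of $Y$.

Let $N_i$ be the support of row $i$ of $K_h$, so that $\sum_i|N_i|\le2hs$. We expand $\E Y^2$ according to how the two pairs overlap.
\begin{itemize}
\item Equal pairs contribute at most $2q^{-2}\sum_{i,j}P_{ij}m_{ij}^2\le2Bq^{-2}s/\sqrt h$.
\item If the pairs $\{i,j\}$ and $\{i,j'\}$ both collide, then so does $\{j,j'\}$. By the Cauchy--Schwarz inequality, pairs sharing exactly one index contribute at most
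\[\frac{4B^2}{qh}\sum_i\sum_{j,j'\in N_i}\sqrt{K_{jj'}}\le\frac{4B^2}{qh}\sum_i|N_i|\sqrt s\le\frac{8B^2s^{3/2}}q.\]
\item Disjoint pairs contribute at most $\big(\sum_{i,j}P_{ij}m_{ij}\big)\big(\sum_{i,j}m_{ij}\big)\le2B\sqrt h\,s^2$.
\end{itemize}
Dividing by $T$ gives variance $O(B^2(\sigma s+\sqrt\sigma s^{3/2}+s^2))=O(B^2(s+\sigma)^2)$.

We generate the kept indices of all $T$ copies together by geometric skips, and ignore empty copies. In expectation there are $Tqn=n/\sqrt\sigma$ kept indices. The expected number of colliding pairs is at most $Tq^2\sum_{i,j}\sqrt{K_{ij}}\le n\sqrt s/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gensum}]
Note that $s-1\le s(K^\circ)\le s$. For $\sigma=n^2,n^2/2,\dots$, use a median of means of $\wt O(B^2)$ samples to estimate $s$ to within $(s+\sigma)/10$. Stop when the estimate is at least $\sigma$. This happens no later than the first $\sigma\le s/2$, and it cannot happen while $\sigma>2s$. So every value tried exceeds $s/4$, and each sample takes expected time $\wt O(dBn/\sqrt s)\le\wt O(dB\sqrt n)$. At the final value of $\sigma$ the variance is $\wt O(B^2s^2)$, and a median of means of $\wt O(B^2/\eps^2)$ further samples gives a $1\pm\eps$ approximation.
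\end{proof}

\end{document}
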